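\documentclass[12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Hn}{\mathbb H^n}
\newcommand{\B}{\mathbb B}
\newcommand{\Sph}{\mathbb S}
\newcommand{\eps}{\varepsilon}
\newcommand{\vol}{\mathrm{vol}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title[Non-embedding via the degree]{The Gromov non-embedding theorem\\ via the Brouwer degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the Haj\l{}asz--Schikorra extension of Gromov's theorem on H\"older embeddings into the Heisenberg group. The inductive construction of a linking form is replaced by one application of the Stone--Weierstrass theorem.
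\end{abstract}

\maketitle

\section{Introduction}

The Heisenberg group $\Hn$, $n\geq1$, is $\R^{2n+1}$ with a metric that is Euclidean along the standard contact distribution and behaves like the square root of the Euclidean metric across it. A smooth embedding of a ball into $\R^{2n+1}$ is therefore $\frac12$-H\"older as a map into $\Hn$, whereas a ball of dimension greater than $n$ has no Lipschitz embedding into $\Hn$. Gromov \cite[3.1.A]{G} excluded a range of exponents between these two.

\begin{theorem}[Gromov]\label{T1}
If $m\geq n+1$ and $\gamma>\frac{n+1}{n+2}$, then no embedding of $\R^m$ into $\Hn$ is $\gamma$-H\"older continuous.
\end{theorem}

Gromov's argument rests on the $h$-principle. Pansu \cite{P} explains it and gives a second one, which uses Rumin's complex \cite{R}. Other proofs are due to Z\"ust \cite{Z} for $n=1$, and to Balogh, Kozhevnikov and Pansu \cite{BKP} for homeomorphisms. In the opposite direction, Wenger and Young \cite{WY} extended $\gamma$-H\"older loops in $\mathbb H^1$ to $\gamma$-H\"older discs for all $\gamma<\frac23$. For $n\geq3$, Schikorra \cite{S} constructed embeddings of the $(n+1)$-ball into $\Hn$ that are locally H\"older with an exponent above $\frac12$.

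This note gives a new proof of the following stronger result \cite[Theorem~1.2]{HS}.

\begin{theorem}[Haj\l{}asz--Schikorra]\label{T2}
Let $m\geq n+1$, let $\frac12\leq\gamma\leq\frac{n+1}{n+2}$, and define $\theta$ by $2\gamma+n\theta=n+1$. If $f$ belongs to one of the classes
\[
C^{0,\gamma+}(\B^m,\Hn)\cap C^{0,\theta}(\B^m,\R^{2n+1}),
\qquad
C^{0,\gamma}(\B^m,\Hn)\cap C^{0,\theta+}(\B^m,\R^{2n+1}),
\]
then $f|_{\Sph^{m-1}}$ is not injective, and so it is not a topological embedding.
\end{theorem}

Here $\B^m$ is the closed unit ball and $\Sph^{m-1}$ is its boundary. A map $f$ is of class $C^{0,\gamma}$ if the distance from $f(u)$ to $f(v)$ is $O(|u-v|^\gamma)$, and of class $C^{0,\gamma+}$ if this distance is $o(|u-v|^\gamma)$, uniformly as $|u-v|\to0$. Since the identity $\Hn\to\R^{2n+1}$ is locally Lipschitz, the choice $\gamma=\theta=\frac{n+1}{n+2}$ gives the following statement, which contains Theorem~\ref{T1}.

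\begin{corollary}
For $m\geq n+1$, every map in $C^{0,\frac{n+1}{n+2}+}(\B^m,\Hn)$ takes the same value at two distinct points of $\Sph^{m-1}$.
\end{corollary}

The other endpoint, $\gamma=\frac12$ and $\theta=1$, recovers a theorem of Balogh, Haj\l{}asz and Wildrick \cite{BHW}.

The proof in \cite{HS} needs a closed form on the complement of $f(\Sph^n)$ that links this possibly wild sphere. That form is built in \cite[Lemma~2.6]{HS} by an induction over the equators of the sphere, modelled on the Mayer--Vietoris sequence. The later treatments in \cite{HMS} and \cite[Section~2]{S} rely on the same linking form. Our main observation is that the complement need not be studied at all. If $f$ is injective on $\Sph^n$, then some polynomial map $g$ makes $g\circ f$ close to the identity on $\Sph^n$, and it is enough to pull back a bump form by $g$.

We keep the analytic plan of \cite{HS}: mollify $f$, split an $(n+1)$-form by means of the contact form, and integrate by parts. This splitting goes back to Rumin \cite{R}. The two lemmas that the plan requires are known, and we give shorter proofs of both. The mollifier estimate is read off at the origin of the group, and the Lefschetz isomorphism is replaced by the binomial theorem. Apart from calculus, we use only the theorems of Stokes and Stone--Weierstrass.

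\begin{remark}
Detecting a sphere by mapping the ambient space back onto it is a classical idea from dimension theory \cite[Chapter~VI]{HW}. Haj\l{}asz \cite{H} used it for Lipschitz maps into $\Hn$, with Gromov's dimension estimate as an input, and winding numbers are central to \cite{Z}. Normalizing by a left translation, as in Lemma~\ref{L1}, is also standard; see \cite[Section~3]{BKP}. The sorting of indices in Lemma~\ref{L2} appears in \cite[Section~2]{S}, where the proof is then completed by solving a recursion.
\end{remark}

\section{Preliminaries}

We write $A\lesssim B$ if $A\leq CB$ with a constant $C$ independent of the mollification parameter $\eps$. All forms are smooth, $|\cdot|$ is the Euclidean norm, and $\langle\cdot,\cdot\rangle$ is the Euclidean inner product.

\subsection{The Heisenberg group}
Points of $\Hn=\R^{2n+1}$ are written as $(z,t)$, where $z=(x,y)\in\R^n\times\R^n$. The product and the contact form are
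\begin{gather*}
(z,t)(z',t')=\big(z+z',\ t+t'+2\langle y,x'\rangle-2\langle x,y'\rangle\big),\\
\alpha=dt+2\sum_{j=1}^n(x_j\,dy_j-y_j\,dx_j).
\end{gather*}
We use the Kor\'anyi metric $d_K(p,q)=\|q^{-1}p\|$, where $\|(z,t)\|=(|z|^4+t^2)^{1/4}$. It is bi-Lipschitz equivalent to the Carnot--Carath\'eodory metric, so the two give the same H\"older classes. The formulas show that left translations are affine maps of $\R^{2n+1}$ that preserve $d_K$ and $\alpha$.

\subsection{Pullbacks by mollified maps}
Fix a smooth $\phi\geq0$ supported in $\B^{n+1}$ with $\int\phi=1$. For a continuous map $h$ on $\R^{n+1}$ let $h_\eps(u)=\int h(u-\eps v)\phi(v)\,dv$. Since $\int D\phi=0$,
\begin{equation}\label{e1}
|Dh_\eps(u)|\lesssim\eps^{-1}\sup_{|v-u|\leq\eps}|h(v)-h(u)|.
\end{equation}
For a continuous $f\colon\R^{n+1}\to\Hn$ consider the two moduli of continuity
\[
E(\eps)=\sup_{|u-v|\leq\eps}|f(u)-f(v)|,
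\qquad
H(\eps)=\sup_{|u-v|\leq\eps}d_K(f(u),f(v)).
\]

\begin{lemma}[cf.\ {\cite[Lemmas~2.1 and~2.2]{HS}}]\label{L1}
Uniformly on $\R^{n+1}$,
\[
|Df_\eps|\lesssim E(\eps)/\eps
\qquad\text{and}\qquad
|f_\eps^*\alpha|\lesssim H(\eps)^2/\eps.
\]
\end{lemma}

\begin{proof}
The first bound is \eqref{e1}. For the second, fix a point $u$. Affine maps commute with mollification, so composing $f$ with a left translation changes neither $f_\eps^*\alpha$ nor $H$. We may thus assume that $f(u)=0$. Then the components of $f=(f^z,f^t)$ satisfy $|f^z|\leq H(\eps)$ and $|f^t|\leq H(\eps)^2$ within distance $\eps$ of $u$. By \eqref{e1}, at the point $u$,
\[
|f_\eps^*\alpha|\lesssim|Df^t_\eps|+|f^z_\eps|\,|Df^z_\eps|\lesssim H(\eps)^2/\eps.\qedhere
\]
\end{proof}

\subsection{Splitting of forms}

\begin{lemma}[cf.\ {\cite{R}, \cite[Lemma~2.5]{HS}}]\label{L2}
Every $(n+1)$-form on $\R^{2n+1}$ equals $\alpha\wedge\beta+d\alpha\wedge\delta$ for some $n$-form $\beta$ and some $(n-1)$-form $\delta$.
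\end{lemma}

\begin{proof}
Put $\omega_j=dx_j\wedge dy_j$ and $\omega=\sum_j\omega_j=\frac14d\alpha$. Modulo $\alpha$ we can eliminate $dt$. It therefore suffices to show that $\omega$ divides each product $\mu$ of $n+1$ distinct forms among $dx_1,dy_1,\dots,dx_n,dy_n$.

Let $A$ be the set of indices that occur twice in $\mu$, let $a=|A|\geq1$, and let $\sigma=\sum_{j\in A}\omega_j$. The forms $\omega_j$ commute and have square zero, so $a!\,\mu=\pm\nu\wedge\sigma^a$, where $\nu$ is the product of the other $n+1-2a$ factors of $\mu$. Only $n-a-(n+1-2a)=a-1$ indices are absent from $\mu$. Hence a product of $a$ forms $\omega_j$ with $j\notin A$ either repeats an index or shares one with $\nu$, and so
\[
\nu\wedge(\omega-\sigma)^a=0.
\]
In the binomial expansion of the left side, every term other than $\pm\nu\wedge\sigma^a$ contains the factor $\omega$. Thus $\omega$ divides $\mu$.
\end{proof}

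\subsection{The degree}
Let $\vol$ be the volume form of $\R^{n+1}$. Fix a smooth function $\rho$ supported in $\{w\in\R^{n+1}:|w|<\frac12\}$ with $\int\rho=1$. We need one instance of the homotopy invariance of the Brouwer degree.

\begin{lemma}\label{L3}
If $G\colon\B^{n+1}\to\R^{n+1}$ is smooth and $\langle G(u),u\rangle>\frac12$ for $u\in\Sph^n$, then $\int_{\B^{n+1}}G^*(\rho\,\vol)=1$.
\end{lemma}

\begin{proof}
Let $\Phi(s,u)=(1-s)u+sG(u)$. On $[0,1]\times\Sph^n$ we have $|\Phi|\geq\langle\Phi,u\rangle>\frac12$, so the closed form $\Phi^*(\rho\,\vol)$ vanishes there. By Stokes' theorem on $[0,1]\times\B^{n+1}$, its integral over $\{1\}\times\B^{n+1}$ equals its integral over $\{0\}\times\B^{n+1}$, which is $\int\rho=1$.
\end{proof}

\section{Proof of Theorem~\ref{T2}}

Suppose that $f$ is injective on $\Sph^{m-1}$. Restrict $f$ to $\B^{n+1}\subset\B^m$, and extend it to $\R^{n+1}$ by composing with the nearest point projection onto $\B^{n+1}$, which is $1$-Lipschitz. Then $f$ is bounded and injective on $\Sph^n$, and $f_\eps\to f$ uniformly. Moreover $H(\eps)=O(\eps^\gamma)$ and $E(\eps)=O(\eps^\theta)$, and one of these two bounds holds with $o$ in place of $O$. Hence
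\begin{equation}\label{e2}
H(\eps)^2E(\eps)^n=o(\eps^{2\gamma+n\theta})=o(\eps^{n+1}).
\end{equation}

The components of $f$ separate the points of $\Sph^n$. By the Stone--Weierstrass theorem, polynomials in these components are dense in $C(\Sph^n)$. So there is a polynomial map $g\colon\R^{2n+1}\to\R^{n+1}$ with $|g(f(u))-u|<\frac12$ on $\Sph^n$, and in particular
\begin{equation}\label{e3}
\langle g(f(u)),u\rangle>\tfrac12\qquad\text{for all }u\in\Sph^n.
\end{equation}
By compactness, \eqref{e3} remains true for $f_\eps$ in place of $f$ when $\eps$ is small. For such $\eps$, the function $\chi=\rho\circ g$ vanishes on $f_\eps(\Sph^n)$.

Use Lemma~\ref{L2} to write $g^*\vol=\alpha\wedge\beta+d\alpha\wedge\delta$. Multiplying by $\chi$ gives
\[
g^*(\rho\,\vol)=\alpha\wedge\lambda+d(\alpha\wedge\chi\delta),
\qquad\text{where }\lambda=\chi\beta+d(\chi\delta).
\]
Pull this identity back by $f_\eps$ and integrate over $\B^{n+1}$. The left side gives $1$, by Lemma~\ref{L3} with $G=g\circ f_\eps$. The exact term gives $0$, by Stokes' theorem, because $\chi\circ f_\eps=0$ on $\Sph^n$. Finally, $\lambda$ is a fixed $n$-form and the maps $f_\eps$ are uniformly bounded, so $|f_\eps^*\lambda|\lesssim|Df_\eps|^n$. Lemma~\ref{L1} now yields
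\[
1=\int_{\B^{n+1}}f_\eps^*\alpha\wedge f_\eps^*\lambda
\lesssim\frac{H(\eps)^2}{\eps}\left(\frac{E(\eps)}{\eps}\right)^n
\]
for all small $\eps$, which contradicts \eqref{e2}.\qed

\begin{remark}
Injectivity was used only to find a smooth $g$ satisfying \eqref{e3}, so the proof gives more: for $f$ as in Theorem~\ref{T2}, \emph{some fibre of $f|_{\Sph^n}$ lies in no open hemisphere}. Otherwise, for each $p\in\R^{2n+1}$ we could choose a vector $e_p$ with $\langle e_p,u\rangle>\frac12$ on the compact set $\Sph^n\cap f^{-1}(p)$. The complement $U_p$ of $f(\{u\in\Sph^n:\langle e_p,u\rangle\leq\frac12\})$ is then an open neighbourhood of $p$. Gluing the constants $e_p$ by a smooth partition of unity subordinate to $\{U_p\}$ would produce a map $g$ satisfying \eqref{e3}.
\end{remark}

\end{document}
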